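# Optimal control of stochastic Volterra equations with critically singular kernels: A renormalization approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limit of nonlinear stochastic Volterra control problems when the diffusion kernel reaches the borderline of square integrability, as the normalized fractional kernel does when the Hurst index tends to zero. The diffusion is controlled and uniformly elliptic, and neither convexity nor smallness is assumed. The limit is a control problem with a new Hamiltonian. It is obtained from the original one by running a finite dimensional nonlinear flow for a time equal to the $L^2$ mass lost by the kernels. We prove that this flow is globally well-posed in every dimension. We also obtain a multiscale maximum principle, with a necessary and a sufficient part, whose adjoint processes are computed forward in time. The same flow gives the value of the controlled two-dimensional stochastic heat equation.

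**Keywords:** stochastic Volterra equation; critical kernel; renormalization; global maximum principle; viscosity solution.

**2020 Mathematics Subject Classification:** 93E20; 60H20; 49K45; 49L25.

## 1 Introduction

Let $W$ be a $d$-dimensional Brownian motion with augmented filtration $(\mathcal F_t)$, and let $\mathcal U$ consist of the progressively measurable processes with values in a compact metric space $U$. We consider a family of $n$-dimensional controlled stochastic Volterra equations (SVEs)
$$X_t=\xi_t+\int_0^tK_b^\varepsilon(t-s)b(u_s,X_s)\,ds+\int_0^tK_\sigma^\varepsilon(t-s)\sigma(u_s,X_s)\,dW_s,\quad t\in[0,T],\tag{1.1}$$
with costs and values
$$J^\varepsilon(u):=\mathbb E\Big[h(X_T)+\int_0^Tf(u_t,X_t)\,dt\Big],\qquad V^\varepsilon:=\inf_{u\in\mathcal U}J^\varepsilon(u).\tag{1.2}$$
In the main example, $\varepsilon=H$ is the Hurst index and
$$K_b^H(t)=t^{H-1/2}\,\mathrm{Id},\qquad K_\sigma^H(t)=\sqrt{2H}\,t^{H-1/2}\,\mathrm{Id}.\tag{1.3}$$
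The factor $\sqrt{2H}$ keeps the variance of the noise of order one. Small values of $H$ are observed in volatility data [GJR18], and the limit $H\downarrow0$ has been studied for Gaussian models in [NR18, BHP21].

Peng's global maximum principle [Pe90] was extended to SVEs with regular kernels by Wang and Yong [WY23]. Hamaguchi [Ha25], whose work is our starting point, reached singular kernels by means of an infinite dimensional lift. For fractional kernels his theorem covers $H>1/3$. Lifts also give access to linear-quadratic problems [AMP21] and to Bellman equations [BdF26]. These results concern a fixed square integrable kernel, and stability results such as those of [AMP21] require strong convergence of the kernels.

We ask what becomes of the control problem at the end of the admissible range of singularities. The kernels $K^H_\sigma$ converge to zero weakly in $L^2$, but their norms tend to one. The expansion of [Ha25] for a spike of length $\ell$ is in powers of $\|K^H_\sigma\|_{L^2(0,\ell)}\asymp\ell^H$, so its small parameter disappears. The state oscillates with amplitude of order one on a diverging number of time scales, and the controller can react to each of them.

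The answer is given by one finite dimensional equation. Write the Bellman Hamiltonian in homogeneous form,
$$\mathcal H_0(x,P,p,\nu):=\max_{u\in U}\Big\{\tfrac12\operatorname{tr}\big(P\sigma\sigma^\top(u,x)\big)+\langle p,b(u,x)\rangle+\nu f(u,x)\Big\},$$
and let it evolve under the *renormalization flow*
$$\partial_q\mathcal H=\operatorname{tr}\big(D_P\mathcal H\;D_x^2\mathcal H\big),\qquad \mathcal H|_{q=0}=\mathcal H_0.\tag{1.4}$$
We make three contributions.

1. Suppose that $K_b^\varepsilon\to K_b$, and that $K^\varepsilon_\sigma$ converges weakly to $K_\sigma$ while losing a mass $\theta$ spread over many scales (Assumption 2). Then $V^\varepsilon$ converges to the value of the Volterra control problem with kernels $K_b,K_\sigma$ and Hamiltonian $\mathcal H(\theta,\cdot)$. This is the main result, Theorem 4.4.
2. We prove a multiscale maximum principle and construct asymptotically optimal feedback controls. See Theorem 4.3.
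3. We show that (1.4) has a unique viscosity solution for all $q\ge0$, in every dimension. See Theorem 4.2 and Section 5.

*Concerning the first contribution.* The limit retains nothing of the concentrating kernels except the number $\theta$. For (1.3) we have $\theta=1$ and $K_\sigma=0$, so the limit problem is deterministic. If the drift kernel is normalized too, $h=0$ and $\xi\equiv x$, then
$$\lim_{H\downarrow0}V^H=-T\,\mathcal H(1,x,0,0,-1).$$
Effective Hamiltonians are familiar from singular perturbations with one fast scale [AB10]. Here a continuum of scales takes the place of the cell problem.

The closest earlier results concern uncontrolled equations. Linear marginal models were treated in [CSZ17], and the linear SVE with $H=0$ in [WeY24]. For the two-dimensional nonlinear stochastic heat equation, Dunlap and Gu [DGu22] discovered that the one-point law is described by a forward-backward SDE in a scale variable. Dunlap and Graham [DGr23] interpreted its decoupling function as a renormalization flow; see also [CD26]. The idea of following a martingale across scales comes from these papers, and (1.4) reduces to their flow when there is no control. To our knowledge, neither the controlled limit nor equation (1.4) has appeared before. Appendix A shows that (1.4) also governs the controlled heat equation.

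*Concerning the second contribution.* A near-optimal control still maximizes the original Hamiltonian approximately, but the second order adjoint variable receives one correction from each scale. Each correction depends only on the past of the trajectory, so no backward stochastic equation has to be solved.

*Concerning the third contribution.* Equation (1.4) is of first order in $P$, and its diffusion matrix $D_P\mathcal H$ may be discontinuous. For $n=1$, the ansatz $\mathcal H=x^2g(q,P)$ even turns it into the inviscid Burgers equation. Already without control, the results of [DGr23] need the flow to stay Lipschitz. For systems this is proved there up to the time $\operatorname{Lip}(\sigma)^{-2}$, and the further analysis is left open. We obtain a Lipschitz bound for all times by combining the Krylov–Safonov estimate with the Ishii–Lions method.

Our coefficients are bounded, deterministic and time-independent, and we obtain no rate of convergence. Degenerate diffusions are covered only when $\theta\operatorname{Lip}(\sigma)^2<1$ (Corollary 4.8).

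Section 2 states the assumptions. Section 3 contains the probabilistic estimates. Section 4 introduces the flow and proves the control results. The well-posedness of the flow is proved in Section 5.

## 2 Notation and problem formulation

### 2.1 Notation

Let $\mathbb S^n$ be the space of symmetric matrices. Matrices carry the Frobenius inner product. We put $E:=\mathbb S^n\times\mathbb R^n\times\mathbb R$, write its elements as $z=(z^1,z^2,z^3)$ or $\lambda=(P,p,\nu)$, and identify $\gamma\in\mathbb S^n$ with $(\gamma,0,0)$. Conditional expectation given $\mathcal F_s$ is denoted by $\mathbb E_s$.

The symbol $o(1)$ stands for a quantity that tends to zero as $\varepsilon\downarrow0$, **uniformly in the control** and in the cell and bounded multiplier under consideration. We usually drop $\varepsilon$ from processes and kernels.

### 2.2 Problem formulation

Set $a:=\frac12\sigma\sigma^\top$ and $c:=(a,b,f):U\times\mathbb R^n\to E$, so that $\mathcal H_0(x,\lambda)=\max_u\langle\lambda,c(u,x)\rangle$.

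**Assumption 1.** The maps $b,\sigma,f,h$ are bounded, continuous, and Lipschitz in $x$ uniformly in $u$. The function $\xi$ is deterministic and continuous. For some $\kappa\in(0,1]$, the map $a$ takes values in
$$\mathcal A:=\{A\in\mathbb S^n:\kappa\,\mathrm{Id}\le A\le\kappa^{-1}\mathrm{Id}\}.$$

**Assumption 2.** There are nonincreasing functions $k_\varepsilon:(0,T]\to[0,\infty)$ and a number $\theta\in(0,\infty)$ such that
$$\int_0^Tk_\varepsilon(t)^2\,dt\to\theta,\qquad\rho_\varepsilon:=\sup_{0<t\le T}t\,k_\varepsilon(t)^2\to0.$$
Moreover, $K_b^\varepsilon\to K_b$ in $L^1(0,T;\mathbb R^{n\times n})$ and $K^\varepsilon_\sigma-k_\varepsilon\mathrm{Id}\to K_\sigma$ in $L^2(0,T;\mathbb R^{n\times n})$.

The condition $\rho_\varepsilon\to0$ says that no single scale carries a positive part of the mass. Examples are $k_H(t)=\sqrt{2H\theta}\,t^{H-1/2}$ and $k_\varepsilon(t)^2=\theta/((t+\varepsilon)|\log\varepsilon|)$. Both assumptions are in force unless stated otherwise.

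Let $\mathcal Z\subset E$ be the closed convex hull of the range of $c$. It is compact, and $z^1\in\mathcal A$ for $z\in\mathcal Z$. Let $L_0\ge1$ be a Lipschitz constant of $c$ in $x$.

Equation (1.1) has a unique solution for each control [Zh10; Ha25, Section 2]. Write $c_t=(a_t,b_t,f_t):=c(u_t,X_t)$ and $M_t:=\int_0^t\sigma(u_s,X_s)\,dW_s$. Then $X_t=Y_t+\int_0^tk(t-s)\,dM_s$, with the *slow part*
$$Y_t:=\xi_t+\int_0^tK_b^\varepsilon(t-s)b_s\,ds+\int_0^t(K^\varepsilon_\sigma-k\,\mathrm{Id})(t-s)\,dM_s.$$
The kernels in $Y$ converge strongly, and translations are continuous in $L^1$ and $L^2$. Hence, for small $\varepsilon$,
$$\sup_t\mathbb E|Y_t|^2\le C,\qquad\sup_{|t-s|\le\ell_\varepsilon}\mathbb E|Y_t-Y_s|^2=o(1)\quad\text{whenever }\ell_\varepsilon\to0.\tag{2.1}$$

## 3 Multiscale expansion of the controlled SVE

### 3.1 Cells and their states

Put $Q(t):=\int_0^tk(r)^2dr$. For $q\in[0,\theta]$, let $\ell(q)$ be the largest number of the form $2^{-j}T$ such that $\ell\le\rho T$ and $Q(\ell)\le q+\rho$. Then $\ell(q)$ is nondecreasing in $q$, and
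$$\ell(q)\to0,\qquad Q(\ell(q))\to q.\tag{3.1}$$
Indeed, $Q(t')-Q(t)\le\rho\log(t'/t)$ for $t\le t'$. By maximality, either $Q(2\ell)>q+\rho$, which gives $Q(\ell)>q$, or $2\ell>\rho T$, which gives $Q(\ell)\ge Q(T)-\rho\log(2/\rho)$.

A *$q$-cell* is an interval $I=[s,s+\ell)\subset[0,T)$ with $\ell=\ell(q)$ and $s\in\ell\mathbb Z$. Its *state* and its *mean coefficient* are
$$\Xi_I:=Y_s+\int_0^sk(s+\ell-r)\,dM_r,\qquad\bar c_I=(\bar a_I,\bar b_I,\bar f_I):=\frac1\ell\int_Ic_t\,dt.$$
The state is $\mathcal F_s$-measurable, and $\mathbb E|\Xi_I|^2\le C$. Put $C_0:=16n^2/\kappa^2$.

**Lemma 3.1.** *Let $0\le q'<q\le\theta$ and $\ell'=\ell(q')$. Divide a $q$-cell $I=[s,s+\ell)$ into the $q'$-cells $I_j=[s_j,s_j+\ell')$, where $s_j=s+(j-1)\ell'$ and $1\le j\le m$. Set $\zeta_j:=\int_s^{s_j}k(s_j+\ell'-r)\,dM_r$.*

*(i) We have $\frac1m\sum_j\mathbb E|\Xi_{I_j}-\Xi_I-\zeta_j|^2=o(1)$ and $\max_j\mathbb E|\Xi_{I_j}-\Xi_I|^2\le C(q-q')+o(1)$.*

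*(ii) We have $\mathbb E_s\zeta_j=0$, and $\mathbb E_s|\zeta_j|^4\le C_0(q-q')^2$ for small $\varepsilon$. Moreover,*
$$\Big\|\frac1m\sum_j\mathbb E_s[\zeta_j\zeta_j^\top]-2(q-q')\,\mathbb E_s[\bar a_I]\Big\|_{L^\infty(\Omega)}=o(1).$$

*(iii) For $0$-cells, $\sup_{t\in\bar I}\mathbb E|X_t-\Xi_I|^2=o(1)$. For $\theta$-cells, $\sup_{t\in\bar I}\mathbb E|Y_t-\Xi_I|^2=o(1)$.*

*Proof.* Since $(x-y)^2\le x^2-y^2$ for $x\ge y\ge0$, monotonicity of $k$ gives
$$\int_0^s\big(k(\tau+r)-k(\ell+r)\big)^2dr\le Q(\ell)-Q(\tau),\qquad0\le\tau\le\ell.\tag{3.2}$$
We also have
$$\frac1m\sum_{j=1}^m\big(Q(\ell)-Q(j\ell')\big)\le\frac1\ell\int_0^\ell\big(Q(\ell)-Q(t)\big)dt=\frac1\ell\int_0^\ell t\,k(t)^2dt\le\rho.\tag{3.3}$$

(i) Observe that
$$\Xi_{I_j}-\Xi_I-\zeta_j=Y_{s_j}-Y_s+\int_0^s\big(k(s+j\ell'-r)-k(s+\ell-r)\big)dM_r.$$
The first claim follows from (2.1), (3.2) and (3.3). For the second, use also (3.1) and $\mathbb E|\zeta_j|^2\le C(Q(j\ell')-Q(\ell'))$.

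(ii) Let $\Delta:=Q(\ell)-Q(\ell')=q-q'+o(1)$. Itô's formula gives $\mathbb E_s|\zeta_j|^4\le3(2n\Delta/\kappa)^2$. The averaged covariance equals $\frac2\ell\int_0^\ell\varpi(r)\,\mathbb E_s[a_{s+r}]\,dr$, where
$$\varpi(r):=\ell'\sum_{j=1}^mk(j\ell'-r)^2\,\mathbf 1_{\{r<(j-1)\ell'\}}.$$
The arguments of $k$ in this sum lie in $[\ell',\ell]$ and are spaced by $\ell'$. Hence $\varpi\le\ell'k(\ell')^2+\Delta\le\Delta+\rho$. By (3.3), the mean of $\varpi$ over $[0,\ell]$ is at least $\Delta-\rho$. Therefore $\frac1\ell\int_0^\ell|\varpi-\Delta|\,dr\le3\rho$, and the claim follows because $a$ is bounded.

(iii) On a $0$-cell, (3.2) with $\tau=t-s$ gives $\mathbb E|X_t-\Xi_I|^2\le CQ(\ell)+o(1)$. On a $\theta$-cell, $\mathbb E|\Xi_I-Y_s|^2\le C(Q(T)-Q(\ell))$. Now apply (3.1) and (2.1). ∎

### 3.2 Causal adjoint processes

By Lemma 3.1, passing to a random subcell moves the state by a centered increment. Its covariance is determined by $\mathbb E_s[\bar a_I]$, and hence by the control on all finer scales. We account for this constraint with a multiplier $\gamma$. The resulting recursion resembles the games of Kohn and Serfaty [KS10].

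Fix $\delta,R>0$. Let $\mathcal M_\delta$ be the set of centered probability laws $\mu$ on $\mathbb R^n$ with $\int|y|^4\mu(dy)\le C_0\delta^2$. For $F:\mathbb R^n\times E\to\mathbb R$, put
$$\mathcal T[F](x,\lambda,\gamma,\mu):=\int\Big\{F(x+y,\lambda+\delta\gamma)-\tfrac12\langle\gamma y,y\rangle\Big\}\mu(dy).$$
Starting from $F_0^\pm:=\mathcal H_0$, define
$$F_i^+:=\min_{\gamma\in\mathbb S^n,\,|\gamma|\le R}\ \sup_{\mu\in\mathcal M_\delta}\mathcal T[F^+_{i-1}],\qquad F_i^-:=\max_{\gamma\in\mathbb S^n,\,|\gamma|\le R}\ \inf_{\mu\in\mathcal M_\delta}\mathcal T[F^-_{i-1}].\tag{3.4}$$
By induction, $F_i^\pm(\cdot,\lambda)$ is Lipschitz with constant $L_0(|\lambda|+i\delta R)$, and $F=F_i^\pm$ satisfies
$$F(x,\lambda+\lambda')-F(x,\lambda)\le\max_{z\in\mathcal Z}\langle\lambda',z\rangle,\tag{3.5}$$
$$\min_{z\in\mathcal Z}\langle\lambda,z\rangle\le F(x,\lambda)\le\max_{z\in\mathcal Z}\langle\lambda,z\rangle.\tag{3.6}$$
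In the induction step for (3.6), one inequality follows by taking $\gamma=0$. For the other, take $\mu$ Gaussian with covariance $2\delta z^1$, where $z\in\mathcal Z$ minimizes $\langle\lambda+\delta\gamma,z\rangle$ in the case of $F^+$ and maximizes it in the case of $F^-$. By continuity and compactness, (3.4) has Borel optimizers $\gamma_i^\pm(x,\lambda)$.

Now let $q=N\delta\in(0,\theta]$ with $N\in\mathbb N$. Let $I=[s,s+\ell)$ be a $q$-cell, and let $\lambda$ be $\mathcal F_s$-measurable with $|\lambda|\le\Lambda$. For $t\in I$, denote by $\Xi^i_t$ the state of the $(i\delta)$-cell containing $t$. For each sign, set
$$\lambda_t^N:=\lambda,\qquad\lambda_t^{i-1}:=\lambda_t^i+\delta\,\gamma_i^\pm(\Xi_t^i,\lambda_t^i),\qquad\lambda_t^\pm:=\lambda_t^0.\tag{3.7}$$
We call $\lambda^\pm$ the *adjoint processes* started from $\lambda$. Only their matrix components differ from those of $\lambda$. On each $(i\delta)$-cell, $\lambda^{i-1}$ is constant and is known at the left endpoint. The corresponding *Hamiltonian gaps* are
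$$\mathcal G_I^\pm:=\mathbb E\,\frac1\ell\int_I\Big\{\mathcal H_0(X_t,\lambda_t^\pm)-\langle\lambda_t^\pm,c(u_t,X_t)\rangle\Big\}dt\ \ge0.$$

**Proposition 3.2.** *For fixed $q,N,R,\Lambda$,*
$$\begin{aligned}\mathbb E\big[F_N^+(\Xi_I,\lambda)-\langle\lambda,\bar c_I\rangle\big]&\ge\mathcal G_I^+-o(1),\\ \mathbb E\big[F_N^-(\Xi_I,\lambda)-\langle\lambda,\bar c_I\rangle\big]&\le\mathcal G_I^-+o(1).\end{aligned}$$
*Every control on $[0,s)$ has a continuation to $I$ for which $\mathcal G^-_I=o(1)$.*

*Proof.* Fix a sign, and put
$$g_i:=\mathbb E\,\frac1\ell\int_I\big\{F_i^\pm(\Xi^i_t,\lambda^i_t)-\langle\lambda^i_t,c_t\rangle\big\}dt.$$
Consider an $(i\delta)$-cell $I'\subset I$ with left endpoint $s'$, and let $\gamma:=\gamma_i^\pm(\Xi_{I'},\lambda^i)$. Apply Lemma 3.1 to $I'$ with $q'=(i-1)\delta$. Let $\mu$ be the average over $j$ of the conditional laws of $\zeta_j$ given $\mathcal F_{s'}$. Then $\mu\in\mathcal M_\delta$ a.s. Parts (i) and (ii) of the lemma, with the Lipschitz property of $F^\pm_{i-1}$, give
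$$\mathbb E\,\frac1{|I'|}\int_{I'}\big\{F^\pm_{i-1}(\Xi^{i-1}_t,\lambda^{i-1}_t)-\delta\langle\gamma,a_t\rangle\big\}dt=\mathbb E\,\mathcal T[F^\pm_{i-1}](\Xi_{I'},\lambda^i,\gamma,\mu)+o(1).$$
By the choice of $\gamma$, the last expectation is at most $\mathbb EF_i^+(\Xi_{I'},\lambda^i)$ for the sign $+$, and at least $\mathbb EF_i^-(\Xi_{I'},\lambda^i)$ for the sign $-$. Averaging over $I'$ yields $\pm(g_i-g_{i-1})\ge-o(1)$. Lemma 3.1(iii) gives $g_0=\mathcal G_I^\pm+o(1)$, and summation over $i$ proves both inequalities.

For the last assertion, run through the $0$-cells of $I$ in chronological order. On each of them choose, in a Borel way,
$$u_t\in\operatorname*{arg\,max}_{v\in U}\ \langle\lambda_t^-,c(v,\Xi^0_t)\rangle.\tag{3.8}$$
This value is known at the left endpoint of the cell, so (3.8) defines a control. By Lemma 3.1(iii), $\mathcal G^-_I=o(1)$. ∎

We record a special case. Given $q>0$, take $\xi\equiv x$, $K_b^\varepsilon=0$ and $K^\varepsilon_\sigma(t)=\sqrt{2\varepsilon q}\,t^{\varepsilon-1/2}\mathrm{Id}$. Let $I$ be the first $q$-cell, so that $\Xi_I=x$. The convex function $\mathsf s^\varepsilon(\lambda):=\sup_u\mathbb E\langle\lambda,\bar c_I\rangle$ then satisfies, for all $R$ and all $N\delta=q$,
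$$F_N^-(x,\lambda)\le\liminf_{\varepsilon\downarrow0}\mathsf s^\varepsilon(\lambda)\le\limsup_{\varepsilon\downarrow0}\mathsf s^\varepsilon(\lambda)\le F_N^+(x,\lambda).\tag{3.9}$$

## 4 The renormalized Hamiltonian and the limit problem

### 4.1 Heuristic derivation of the flow

This subsection is only a motivation. If $F$ is smooth and $\mu$ has covariance $2\delta A$, then
$$\mathcal T[F]\approx F+\delta\langle A,D^2_xF-\gamma\rangle+\delta\langle D_PF,\gamma\rangle.$$
The choice $\gamma=D_x^2F$ removes the unknown $A$. Both recursions in (3.4) then become Euler schemes for (1.4).

With this choice, (3.7) adds to $P$ the Hessian of the Hamiltonian at each scale, weighted by the mass of $k^2$ on that scale. This parallels the second order adjoint process of [Ha25], in which the Hessian of the Hamiltonian is integrated against two copies of $K_\sigma$.

### 4.2 Well-posedness of the flow

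**Definition 4.1.** A function $F$ on $[0,\infty)\times\mathbb R^n\times E$ is *admissible* if it is positively homogeneous of degree one in $\lambda$ and satisfies (3.5) for each $q$. An admissible upper semicontinuous $F$ is a *subsolution* if
$$\partial_q\phi\le\langle D_P\phi,D^2_x\phi\rangle$$
at every local maximum point of $F-\phi$ with $q>0$, for every smooth $\phi(q,x,\lambda)$. *Supersolutions* are defined symmetrically, and a *solution* is both.

An admissible function satisfies $|F|\le C|\lambda|$. By (3.5), $D_\lambda\phi\in\mathcal Z$ at every local maximum or minimum point of $F-\phi$. In particular, $D_P\phi\in\mathcal A$ there.

**Theorem 4.2.** *Under Assumption 1, equation (1.4) has a unique solution $\mathcal H$ with initial value $\mathcal H_0$. It is convex in $\lambda$, and there is a constant $C$ such that, for all $q,q'\ge0$,*
$$|\mathcal H(q,x,\lambda)-\mathcal H(q',x',\lambda)|\le C|\lambda|\big(|x-x'|+|q-q'|^{1/2}\big).\tag{4.1}$$
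*Moreover, $F_i^\pm\to\mathcal H(q,\cdot,\cdot)$ locally uniformly as $\delta\to0$, $R\to\infty$ and $i\delta\to q$.*

The proof is given in Section 5 and uses no later result of the present section. It follows that $\mathcal H(q,x,\cdot)$ is the support function of a nonempty compact convex set $\mathcal C_q(x)\subset\mathcal Z$. By (4.1), this set is Lipschitz in $x$ and $\frac12$-Hölder in $q$ for the Hausdorff distance.

### 4.3 The multiscale maximum principle

For a $q$-cell $I$ and a multiplier $\lambda$ known at its left endpoint, define the *renormalized gap*
$$\mathcal R_I(\lambda):=\mathbb E\big[\mathcal H(q,\Xi_I,\lambda)-\langle\lambda,\bar c_I\rangle\big].$$

**Theorem 4.3.** *Let Assumptions 1 and 2 hold, and let $\eta>0$.*

*(i) Given $q\in(0,\theta]$ and $\Lambda$, there are $N$ and $R$ such that, for all small $\varepsilon$, all controls, all $q$-cells and all $|\lambda|\le\Lambda$,*
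$$\mathcal G_I^+-\eta\le\mathcal R_I(\lambda)\le\mathcal G_I^-+\eta.$$

*(ii) Suppose that $K_b=K_\sigma=0$ and $h=0$. On each $\theta$-cell start (3.7) from $\lambda_0:=(0,0,-1)$, and write $\lambda_t^\pm=(P_t^\pm,0,-1)$. Put $\mathsf H(v,x,P):=\langle P,a(v,x)\rangle-f(v,x)$ and*
$$\mathcal G^\pm(u):=\mathbb E\int_0^T\Big\{\max_{v\in U}\mathsf H(v,X_t,P_t^\pm)-\mathsf H(u_t,X_t,P_t^\pm)\Big\}dt.$$
*There are $N$ and $R$ such that, for all small $\varepsilon$ and all $u\in\mathcal U$,*
$$\mathcal G^+(u)-\eta\le J^\varepsilon(u)-V^\varepsilon\le\mathcal G^-(u)+\eta.\tag{4.2}$$

Thus approximate maximization of the Hamiltonian at $P^+$ is necessary for near-optimality, and approximate maximization at $P^-$ is sufficient. In particular, the feedback (3.8) is $2\eta$-optimal for small $\varepsilon$. We do not claim that $P^+$ and $P^-$ coincide.

*Proof.* The states $\Xi_I$ are bounded in $L^2$. By (3.6) and Theorem 4.2, $\mathbb E|F_N^\pm(\Xi_I,\lambda)-\mathcal H(q,\Xi_I,\lambda)|\le\eta/2$ for large $N$ and $R$. Proposition 3.2 now gives (i).

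In case (ii), $\sup_t\mathbb E|Y_t-\xi_t|^2=o(1)$. Put $V_0:=-\int_0^T\mathcal H(\theta,\xi_t,\lambda_0)\,dt$. By Lemma 3.1(iii), the sum over all $\theta$-cells satisfies
$$\sum_I|I|\,\mathcal R_I(\lambda_0)=J^\varepsilon(u)-V_0+o(1).$$
So (i) yields (4.2) with $V_0$ in place of $V^\varepsilon$, for every $\eta$. Since $\mathcal G^+\ge0$ and $\inf_u\mathcal G^-(u)=o(1)$, this implies $V^\varepsilon\to V_0$, and (4.2) follows. ∎

Letting $\eta$ tend to zero slowly in (i) and using (3.8), we obtain the following for fixed $q$ and $\Lambda$:
$$\mathcal R_I(\lambda)\ge-o(1)\quad\text{for every control},\tag{4.3}$$
$$\mathcal R_I(\lambda)\le o(1)\quad\text{for a suitable continuation to $I$ of any control on }[0,s).\tag{4.4}$$

### 4.4 The limit theorem

There is a Lipschitz map $\pi(v,\mathcal C)$, defined for $v\in E$ and nonempty compact convex $\mathcal C\subset E$, such that $\pi(v,\mathcal C)\in\mathcal C$, and $\pi(v,\mathcal C)=v$ when $v\in\mathcal C$ [AF90, Sections 9.4 and 9.7]. Define the *renormalized coefficients*, with control domain $\mathcal Z$, by
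$$(\hat a,\hat b,\hat f)(v,x):=\pi(v,\mathcal C_\theta(x)),\qquad\hat\sigma:=(2\hat a)^{1/2}.$$
They are bounded and Lipschitz in $(v,x)$, and their Hamiltonian is $\mathcal H(\theta,\cdot,\cdot)$.

The terminal cost is renormalized by
$$\partial_qw=-\mathcal H(q,x,-D^2_xw)=\min_{v\in\mathcal Z}\big\langle\pi(v,\mathcal C_q(x))^1,D_x^2w\big\rangle,\qquad w(0,\cdot)=h.\tag{4.5}$$
This is a uniformly parabolic Bellman equation with uniformly Hölder coefficients. By the Evans–Krylov theory [Wa92; Li96, Chapter XIV], it has a unique bounded classical solution. This solution satisfies $|w(q,x)-h(x)|\le C\sqrt q$ and, for some $\beta\in(0,1)$, has finite $C^{1+\beta/2,2+\beta}$ norm on $[\eta,\theta]\times\mathbb R^n$ for each $\eta>0$. Put $\hat h:=w(\theta,\cdot)$.

Let $B$ be an $n$-dimensional Brownian motion. The *renormalized problem* is
$$\begin{gathered}\hat Y_t=\xi_t+\int_0^tK_b(t-s)\hat b(v_s,\hat Y_s)\,ds+\int_0^tK_\sigma(t-s)\hat\sigma(v_s,\hat Y_s)\,dB_s,\\ \hat J(v):=\mathbb E\Big[\hat h(\hat Y_T)+\int_0^T\hat f(v_t,\hat Y_t)\,dt\Big],\qquad\hat V:=\inf_v\hat J(v),\end{gathered}\tag{4.6}$$
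where $v$ is $\mathcal Z$-valued and progressively measurable in the filtration of $B$.

**Theorem 4.4.** *Under Assumptions 1 and 2,*
$$\lim_{\varepsilon\downarrow0}V^\varepsilon=\hat V.$$

The proof needs two lemmas. The first treats the layer near the terminal time.

**Lemma 4.5.** *For every control, $\mathbb E[h(X_T)-\hat h(Y_T)]\ge-o(1)$. Every control can be changed on the last $\theta$-cell so that $\mathbb E[h(X_T)-\hat h(Y_T)]\le o(1)$.*

*Proof.* Fix $\eta\in(0,\theta)$ and an integer $m$. Put $\delta:=(\theta-\eta)/m$, $q_i:=\theta-i\delta$, $s_i:=T-\ell(q_i)$ and
$$\Theta_i:=Y_{s_0}+\int_0^{s_i}k(T-r)\,dM_r,\qquad\Gamma_i:=D_x^2w(q_i,\Theta_i).$$
By (2.1), $\Theta_i$ differs from the state of the last $q_i$-cell by $o(1)$ in $L^2$. Taylor's formula and (4.5) give
$$\begin{aligned}d_i&:=\mathbb E[w(q_{i+1},\Theta_{i+1})-w(q_i,\Theta_i)]\\&=\mathbb E\Big[\delta\,\mathcal H(q_i,\Theta_i,-\Gamma_i)+\int_{s_i}^{s_{i+1}}k(T-r)^2\langle\Gamma_i,a_r\rangle\,dr\Big]+O(\delta^{1+\beta/2})+o(1),\end{aligned}$$
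with constants depending on $\eta$.

The interval $[s_i,s_{i+1})$ is a union of $q_{i+1}$-cells $I$. Their weights $m_I:=\int_Ik(T-r)^2dr$ sum to $\delta+o(1)$. Replace $k(T-r)^2$ by its mean on each of these cells. By monotonicity, the total error is at most $C\ell(q_{i+1})k(\ell(q_{i+1}))^2\le C\rho$. Using also (4.1) and the second estimate of Lemma 3.1(i), we get
$$d_i=\sum_Im_I\,\mathcal R_I(-\Gamma_i)+O(\delta^{1+\beta/2})+o(1).$$
By (4.3), $\sum_id_i\ge-C_\eta\delta^{\beta/2}-o(1)$. If the control is chosen successively on these cells by (4.4), then $\sum_id_i\le C_\eta\delta^{\beta/2}+o(1)$.

Finally, $\mathbb E|\Theta_0-Y_T|^2=o(1)$ and $\mathbb E|\Theta_m-X_T|^2\le C\eta+o(1)$. Hence $\sum_id_i$ differs from $\mathbb E[h(X_T)-\hat h(Y_T)]$ by at most $C\sqrt\eta+o(1)$. Let $\varepsilon\to0$, then $m\to\infty$, then $\eta\to0$, and take a diagonal choice of controls. ∎

Call $v$ *simple* if $v_t=g_i(B_{\cdot\wedge t_i})$ on $[t_i,t_{i+1})$, for a dyadic partition $(t_i)$ of $[0,T]$ and continuous maps $g_i$. We then write $v=v[B]$.

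**Lemma 4.6.** *The value $\hat V$ is unchanged if only simple controls are allowed. It is also unchanged if $v$ may be progressively measurable in any filtration for which $B$ is a Brownian motion.*

*Proof.* The coefficients of (4.6) are bounded and Lipschitz. By the Volterra–Gronwall inequality, $\hat J$ is continuous under convergence of $v$ in measure. So in any filtration it suffices to use step controls on dyadic partitions. In the filtration of $B$, the maps $g_i$ may be taken continuous because $\mathcal Z$ is convex.

For a step control in a larger filtration, $(v_{t_0},\dots,v_{t_i},B_{\cdot\wedge t_i})$ is independent of the later increments of $B$. By successive disintegration, $(B,v)$ has the law of $(B,v')$, where $v'_{t_i}=g_i(B_{\cdot\wedge t_i},\zeta)$ with Borel maps $g_i$ and a random variable $\zeta$ independent of $B$. The cost depends only on this law. Conditioning on $\zeta$ gives $\hat J(v)\ge\hat V$. ∎

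*Proof of Theorem 4.4.* **Step 1: limit points.** Take any controls $u^\varepsilon$, and put $Z^\varepsilon_t:=\int_0^tc_s\,ds$. Since the coefficients are bounded, $(M^\varepsilon,Z^\varepsilon)$ is tight in the uniform topology and has bounded moments. Let $(M,Z)$ be a limit in law along a sequence. In its augmented filtration, $Z=\int_0^\cdot z_s\,ds$ for a progressively measurable $\mathcal Z$-valued process $z$, and $M$ is a martingale with bracket $2Z^1$. Define
$$Y_t:=\xi_t+\int_0^tK_b(t-s)z^2_s\,ds+\int_0^tK_\sigma(t-s)\,dM_s.\tag{4.7}$$
Then $(Y^\varepsilon,Y_T^\varepsilon)\to(Y,Y_T)$ in law in $L^2(0,T;\mathbb R^n)\times\mathbb R^n$, jointly with $(M^\varepsilon,Z^\varepsilon)$.

To see this, replace the kernels in $Y^\varepsilon$ and $Y$ by fixed $C^1$ approximations of $K_b$ and $K_\sigma$. The resulting errors are small in $L^2(\Omega)$, uniformly in $t$ and in small $\varepsilon$. For $C^1$ kernels, integration by parts makes (4.7) a continuous functional of $(M,Z)$.

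**Step 2: lower bound.** Fix $\lambda\in E$ and dyadic times $s<t$. Let $G\ge0$ be a bounded continuous functional of the paths up to time $s$. Apply (4.3) with the multiplier $G(M^\varepsilon,Z^\varepsilon)\lambda$ to the $\theta$-cells in $[s,t)$. Using Lemma 3.1(iii) and Step 1, we obtain
$$\mathbb E\Big[G(M,Z)\int_s^t\big\{\mathcal H(\theta,Y_r,\lambda)-\langle\lambda,z_r\rangle\big\}dr\Big]\ge0.$$
Hence the indefinite integral is a submartingale. It is continuous and of finite variation, so it is nondecreasing. Letting $\lambda$ run through a countable dense set gives $z_t\in\mathcal C_\theta(Y_t)$ almost everywhere.

By Lévy's theorem, $B:=\int(2z^1)^{-1/2}dM$ is a Brownian motion. Thus $Y$ solves (4.6) with $v=z$. Lemmas 4.5 and 4.6 give, along the sequence,
$$\liminf J^\varepsilon(u^\varepsilon)\ge\mathbb E[\hat h(Y_T)+Z^3_T]\ge\hat V.$$
The controls and the sequence were arbitrary, so $\liminf V^\varepsilon\ge\hat V$.

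**Step 3: upper bound.** Fix a simple control $v$. We track it by Blackwell's approachability argument [Bl56]. For small $\varepsilon$, $v$ is constant on each $\theta$-cell. We construct $u^\varepsilon$, $z^\varepsilon$ and $B^\varepsilon$ successively on the $\theta$-cells $I=[s,s+\ell)$, starting from $B_0^\varepsilon=0$. For $t\in I$, set
$$z_t^\varepsilon:=\pi\big(v_s[B^\varepsilon],\mathcal C_\theta(\Xi_I)\big),\qquad dB^\varepsilon_t:=(2z_t^{\varepsilon,1})^{-1/2}dM^\varepsilon_t,\qquad e_t:=\int_0^t(z^\varepsilon_r-c_r)\,dr.$$
On $I$ use the control of (4.4) for the bounded multiplier $\lambda=e_s$. On the last cell use instead the control of Lemma 4.5.

Since $\langle e_s,z_s^\varepsilon\rangle\le\mathcal H(\theta,\Xi_I,e_s)$, on every cell but the last we have
$$\mathbb E|e_{s+\ell}|^2\le\mathbb E|e_s|^2+2\ell\,\mathcal R_I(e_s)+C\ell^2\le\mathbb E|e_s|^2+\ell\,o(1).$$
The last cell changes $e$ by $O(\ell)$. Therefore $\sup_t\mathbb E|e_t|^2\to0$.

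Apply Step 1 with $B^\varepsilon$ adjoined, and call its limit $B$. By Lemma 3.1(iii) and the continuity of $v[\cdot]$, the process $z^\varepsilon$ converges to $\pi(v[B],\mathcal C_\theta(Y))$ in the norm of $L^2(0,T)$, jointly in law. Since $e\to0$, this limit equals $z$. The bounded processes $c^\varepsilon$ converge weakly to $z$. Consequently,
$$\langle B^\varepsilon\rangle_t=\int_0^t(z^{\varepsilon,1}_r)^{-1/2}a_r\,(z^{\varepsilon,1}_r)^{-1/2}dr\to t\,\mathrm{Id},\qquad\langle M^\varepsilon,B^\varepsilon\rangle_t\to\int_0^t(2z_r^1)^{1/2}dr.$$
Thus $B$ is a Brownian motion in the joint filtration. The martingale $M-\int(2z^1)^{1/2}dB$ has zero bracket, so it vanishes. Hence $Y$ is the solution of (4.6) for the control $v[B]$. Lemma 4.5 now gives $\limsup J^\varepsilon(u^\varepsilon)\le\hat J(v)$, and Lemma 4.6 completes the proof. ∎

**Remark 4.7.** If $U$ is a single point, then $\mathsf s^\varepsilon$ in (3.9) is linear, and so $\mathcal H(q,x,\lambda)=\langle\lambda,z(q,x)\rangle$. Freezing $\lambda$ as in the derivation of (5.2) below shows that
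$$\partial_qz=\sum_{i,j}z^1_{ij}\,\partial_{x_i}\partial_{x_j}z\tag{4.8}$$
in the viscosity sense, and hence classically by Schauder theory. The equation for $2z^1$ is the decoupling flow of [DGu22, DGr23]. If also $K_b=K_\sigma=0$, then Theorem 4.4 with $f=0$ shows that $X_T$ converges in law to $\Gamma_\theta$, where
$$d\Gamma_r=\big(2z^1(\theta-r,\Gamma_r)\big)^{1/2}dB_r,\qquad\Gamma_0=\xi_T.$$

### 4.5 Degenerate diffusions and unnormalized kernels

**Corollary 4.8.** *In Assumption 1, replace the lower bound on $a$ by the condition $\theta L_\sigma^2<1$, where $L_\sigma$ is the Lipschitz constant of $\sigma$ in $x$. Let $\hat V_\eta$ be the renormalized value for the diffusion coefficient $(\sigma,\eta\,\mathrm{Id})$. Then $V^0:=\lim_{\varepsilon\downarrow0}V^\varepsilon$ exists, and $|V^0-\hat V_\eta|\le C\eta$.*

*Proof.* Adding an independent Brownian motion to the filtration does not change $V^\varepsilon$, as one sees by conditioning on it. Let $X^\eta$ and $X$ be the two states under the same control, and put $S:=\sup_te^{-\tau t}\|X_t^\eta-X_t\|_{L^2(\Omega)}$. Using operator norms for the kernels, we have
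$$S\le\Big(L_0\|e^{-\tau\cdot}K_b\|_{L^1}+L_\sigma\|e^{-\tau\cdot}K_\sigma\|_{L^2}+L_\sigma\sqrt\theta+o(1)\Big)S+C\eta.$$
For large $\tau$ and small $\varepsilon$, the factor in parentheses is bounded by a constant less than one. The two values therefore differ by at most $C\eta$. Apply Theorem 4.4 and let $\eta\to0$. ∎

For periodic coefficients, the factor $\sqrt{2H}$ in (1.3) can be omitted. The flow then runs for infinite time.

**Corollary 4.9.** *Let Assumption 1 hold, let $c$ be $\mathbb Z^n$-periodic in $x$, and let $h=0$. Take $K_b^H(t)=K_\sigma^H(t)=t^{H-1/2}\mathrm{Id}$. As $q\to\infty$, the sets $\mathcal C_q(x)$ converge uniformly to a set $\mathcal C_\infty$ independent of $x$, and*
$$\lim_{H\downarrow0}V^H=T\min\{z^3:z\in\mathcal C_\infty\}.$$
*If $n=d=1$ and there is no control, then the effective variance is the geometric mean:*
$$\lim_{H\downarrow0}\frac1T\,\mathbb E\int_0^T\sigma(X_t)^2dt=\exp\int_0^1\log\sigma(x)^2\,dx.$$

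*Proof.* The functions $F_i^\pm$ and $\mathcal H$ are periodic in $x$. By (5.2), $\max_x\mathcal H$ is nonincreasing in $q$ and $\min_x\mathcal H$ is nondecreasing. By (5.3), their difference is at most $C|\lambda|q^{-\alpha/2}$. This proves the convergence of $\mathcal C_q(x)$.

Fix any $\theta>0$, and let $k(t):=t^{H-1/2}$. For $q\le\theta$, redefine $\ell(q)$ as the largest $2^{-j}T$ with $Q(\ell)\le q+H$. Since $Q(t)=t^{2H}/(2H)$, (3.1) holds, and $tk(t)^2\le2H(\theta+H)$ on $(0,\ell(\theta)]$. The parts of Lemma 3.1 used in Proposition 3.2 need the bound on $tk(t)^2$ only on this interval. In the proof of Theorem 4.3(i), periodicity replaces the moment bound on $\Xi_I$. Hence (4.3) and (4.4) remain valid. Apply them with $\lambda=(0,0,-1)$ on all $\theta$-cells, and let $H\to0$ and then $\theta\to\infty$. This gives the limit of $V^H$.

For the last claim, take $f=\sigma^2$, so that $z^3=2z^1$ on $\mathcal Z$. By (4.8),
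$$\frac d{dq}\int_0^1\log z^1(q,x)\,dx=\int_0^1\partial_x^2z^1(q,x)\,dx=0.$$
Comparing $q=0$ with $q\to\infty$ identifies the limit. ∎

## 5 Well-posedness of the renormalization flow

We now prove Theorem 4.2. The key observation is that, by homogeneity, the two diffusion matrices arising in a doubling argument differ by at most the size of the barrier.

**Lemma 5.1.** *Let $F$ be a subsolution and $F'$ a supersolution. Suppose that*
$$F(q,x,\lambda)-F'(q,y,\lambda)-\psi(q,x,y)|\lambda|$$
*has a local maximum at a point with $q>0$ and $|\lambda|=1$, near which $\psi$ is smooth. Then there are $A,A'\in\mathcal A$ such that, at this point and for every orthogonal matrix $O$,*
$$|A^{1/2}-A'^{1/2}|\le\frac{|\psi|}{2\sqrt\kappa},\qquad\partial_q\psi\le\operatorname{tr}\big(\Sigma^\top D^2_{(x,y)}\psi\,\Sigma\big),\quad\text{where }\Sigma:=\begin{pmatrix}A^{1/2}\\A'^{1/2}O\end{pmatrix}.\tag{5.1}$$

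*Proof.* Call the point $\hat\zeta=(\hat q,\hat x,\hat y,\hat\lambda)$. On a small compact neighbourhood, maximize
$$F(q,x,\lambda)-F'(q',y,\lambda')-\psi(q,x,y)|\lambda|-j|q-q'|^2-j|\lambda-\lambda'|^2-|(q,x,y,\lambda)-\hat\zeta|^4.$$
As $j\to\infty$, the maximum points converge to $\hat\zeta$, with $(q',\lambda')\to(\hat q,\hat\lambda)$. Apply the theorem on sums [CIL92, Theorem 3.2], choosing its free parameter so small that the quadratic error in its matrix inequality tends to zero.

We obtain a limiting superjet of $F$ and a limiting subjet of $F'$. Denote their $q$-components by $\tau_j,\tau_j'$, their $\lambda$-components by $z_j,z_j'$, and their spatial Hessian blocks by $N_j,N_j'$. Then
$$\tau_j-\tau_j'\to\partial_q\psi,\qquad z_j-z_j'\to\psi\hat\lambda,\qquad\begin{pmatrix}N_j&0\\0&-N_j'\end{pmatrix}\le D^2_{(x,y)}\psi+\eta_j\mathrm{Id},$$
where $\eta_j\to0$ and $\psi$ is evaluated at $\hat\zeta$.

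By admissibility, $z_j,z_j'\in\mathcal Z$. Let $A_j,A_j'\in\mathcal A$ be their matrix components, and form $\Sigma_j$ from them as in (5.1). The two viscosity inequalities give
$$\tau_j-\tau_j'\le\langle A_j,N_j\rangle-\langle A_j',N_j'\rangle\le\operatorname{tr}\big(\Sigma_j^\top D^2_{(x,y)}\psi\,\Sigma_j\big)+C\eta_j.$$
Along a subsequence, $(A_j,A_j')\to(A,A')$ with $|A-A'|\le|\psi|$. It remains to recall that the square root is $(2\sqrt\kappa)^{-1}$-Lipschitz on $\mathcal A$. ∎

Put $C_1:=(n+1)/\kappa$ and $\tau(L):=1/(4C_1L^2)$.

**Lemma 5.2.** *Let $F$ be a subsolution and $F'$ a supersolution. Suppose that, for some $q_0\ge0$ and $L\ge1$,*
$$F(q_0,x,\lambda)-F'(q_0,y,\lambda)\le L|\lambda||x-y|\quad\text{for all }x,y,\lambda.$$
*Then the same inequality holds with $2L$ in place of $L$ at every $q\in[q_0,q_0+\tau(L)]$.*

*Proof.* Let $l(q):=(L^{-2}-2C_1(q-q_0))^{-1/2}$ on $[q_0,q_1)$, where $q_1:=q_0+2\tau(L)$. Then $l'=C_1l^3$, the function $l$ blows up at $q_1$, and $l\le2L$ on $[q_0,q_0+\tau(L)]$. It suffices to show that
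$$m:=\sup\frac{l(q)^{-2}\big(F(q,x,\lambda)-F'(q,y,\lambda)\big)_+^2-|x-y|^2}{1+|x|^2}\le0,$$
where the supremum is over $q\in[q_0,q_1)$, $x,y\in\mathbb R^n$ and $|\lambda|=1$.

Suppose that $m>0$. The quotient is upper semicontinuous, and $F,F'$ are bounded for $|\lambda|=1$. So its positive superlevel sets are compact, and $m$ is attained. By hypothesis this happens at some $q>q_0$. Put
$$S:=\big(|x-y|^2+m(1+|x|^2)\big)^{1/2},\qquad\psi:=l(q)S.$$
By homogeneity, $F-F'\le\psi|\lambda|$ for all $\lambda$, with equality at the maximum point. Thus Lemma 5.1 applies.

The function $S$ is the Euclidean norm of an affine map. Hence its second derivative in a direction $(x',y')$ is at most $(|x'-y'|^2+m|x'|^2)/S$. Taking $O=\mathrm{Id}$ in (5.1), and using $m\le S^2$ and $l\ge1$, we get
$$C_1l^3S\le\frac lS\Big(\frac{l^2S^2}{4\kappa}+\frac{mn}\kappa\Big)\le\frac{n+1/4}\kappa\,l^3S.$$
This is a contradiction. ∎

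*Proof of Theorem 4.2.* **Step 1: half-relaxed limits.** We use the method of Barles and Souganidis [BS91]. Define
$$\overline F(q,x,\lambda):=\limsup F_i^+(x',\lambda'),\qquad\underline F(q,x,\lambda):=\liminf F_i^-(x',\lambda'),$$
where $\delta\to0$, $R\to\infty$ and $(i\delta,x',\lambda')\to(q,x,\lambda)$. These functions are finite by (3.6), and they inherit (3.5). They are homogeneous, because multiplying both $\lambda$ and $R$ by a positive number multiplies $F_i^\pm$ by that number. By (3.9), $\underline F\le\overline F$.

Taking $\gamma=0$ in (3.4) and using Jensen's inequality, we find by induction that
$$\pm\big(F_i^\pm(x',\lambda)-\mathcal H_0(x,\lambda)\big)\le L_0|\lambda|\big(|x'-x|^2+\sqrt{C_0}\,i\delta\big)^{1/2}.$$
Hence $\overline F=\underline F=\mathcal H_0$ at $q=0$.

Let $\overline F-\phi$ have a strict local maximum at a point with $q>0$. Along a suitable sequence of parameters, choose points $(i\delta,x,\lambda)$ that maximize $F_i^+(x,\lambda)-\phi(i\delta,x,\lambda)$ on a fixed neighbourhood and converge to that point. Evaluate the derivatives of $\phi$ at $(i\delta,x,\lambda)$, and put $\gamma:=D^2_x\phi$. Eventually $|\gamma|\le R$. For all $y\in\mathbb R^n$,
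$$\begin{aligned}&F^+_{i-1}(x+y,\lambda+\delta\gamma)-\tfrac12\langle\gamma y,y\rangle-F_i^+(x,\lambda)\\&\qquad\le\delta\big(\langle D_P\phi,\gamma\rangle-\partial_q\phi\big)+\langle D_x\phi,y\rangle+C(\delta^2+\delta|y|+|y|^3).\end{aligned}$$
For $y$ in a fixed small ball, this follows from maximality and Taylor's formula. Outside that ball, it follows from (3.6) after enlarging $C$.

Integrate against $\mu\in\mathcal M_\delta$ and use (3.4). We get $\partial_q\phi\le\langle D_P\phi,D^2_x\phi\rangle+C\sqrt\delta$, so $\overline F$ is a subsolution. The same argument with reversed inequalities shows that $\underline F$ is a supersolution.

Let $q^*$ be the supremum of all $q$ such that $\overline F=\underline F$ on $[0,q]$. On $[0,q^*)$, denote the common function by $\mathcal H$; it is continuous. By Lemma 5.2, $q^*\ge q_0:=\tau(L_0)$, and on $[0,q_0]$ the common function is Lipschitz in $x$ with constant $2L_0|\lambda|$.

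**Step 2: a Hölder estimate.** Fix $|\lambda|=1$ and put $g:=\mathcal H(\cdot,\cdot,\lambda)$. In the viscosity sense,
$$\min_{A\in\mathcal A}\langle A,D_x^2g\rangle\le\partial_qg\le\max_{A\in\mathcal A}\langle A,D_x^2g\rangle\quad\text{on }(0,q^*)\times\mathbb R^n.\tag{5.2}$$
Indeed, suppose that $g-\phi$ has a strict local maximum. Then $\mathcal H(q,x,\lambda')-\phi(q,x)-j|\lambda'-\lambda|^2$ has local maxima converging to it as $j\to\infty$. At these points, $\partial_q\phi\le\langle A_j,D_x^2\phi\rangle$ with $A_j\in\mathcal A$. Minima are treated in the same way.

The Krylov–Safonov theorem [Wa92; IS13] states that a bounded continuous viscosity solution of (5.2) satisfies
$$|g(q,x)-g(q,y)|\le C\|g\|_\infty\big(|x-y|/\sqrt q\big)^\alpha,\tag{5.3}$$
where $C$ and $\alpha\in(0,1)$ depend only on $n$ and $\kappa$.

**Step 3: a Lipschitz estimate independent of $q^*$.** We use the method of Ishii and Lions [IL90]. Let $r_0>0$ be small, with $r_0^\alpha\le\frac12$. Choose $L_*\ge4L_0$ with $L_*r_0\ge4\max_{\mathcal Z}|z|$. For $q_1\in(q_0,q^*)$, put
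$$\varphi(r):=L_*(r-r^{1+\alpha}),\qquad\chi(q,x):=1+|x|^2+\frac{2nq}\kappa+\frac1{q_1-q}.$$
On $[0,r_0]$ we have $\varphi(r)\ge L_*r/2$ and $0\le\varphi'\le L_*$. Suppose that
$$m:=\sup\frac{\mathcal H(q,x,\lambda)-\mathcal H(q,y,\lambda)-\varphi(|x-y|)}{\chi(q,x)}>0,$$
where $q\in[q_0,q_1)$, $|x-y|\le r_0$ and $|\lambda|=1$. The supremum is attained. By the choice of $L_*$, the maximum point satisfies $q>q_0$ and $0<r:=|x-y|<r_0$.

Apply Lemma 5.1 with $\psi:=\varphi(|x-y|)+m\chi$. At the maximum point, $\psi=\mathcal H(q,x,\lambda)-\mathcal H(q,y,\lambda)$. Hence (5.3) gives
$$|A^{1/2}-A'^{1/2}|\le C_2r^\alpha,$$
where $C_2$ does not depend on $r_0$, $L_*$ or $q_1$.

Let $e:=(x-y)/r$ and $\mathbf n:=A'^{-1/2}e/|A'^{-1/2}e|$. As in the reflection coupling of [LR86], take $O:=\mathrm{Id}-2\mathbf n\mathbf n^\top$. Then
$$S:=A^{1/2}-A'^{1/2}O=(A^{1/2}-A'^{1/2})+\frac{2\,e\,\mathbf n^\top}{|A'^{-1/2}e|}.$$
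If $C_2r_0^\alpha\le\sqrt\kappa$, it follows that $|S^\top e|\ge\sqrt\kappa$ and $|(\mathrm{Id}-ee^\top)S|\le C_2r^\alpha$. Since $\partial_q\chi>2\operatorname{tr}A$, inequality (5.1) yields
$$0<\varphi''(r)|S^\top e|^2+\frac{\varphi'(r)}r\big|(\mathrm{Id}-ee^\top)S\big|^2\le L_*r^{\alpha-1}\big(C_2^2r^\alpha-\kappa\alpha\big).$$
This is impossible if $r_0$ was chosen with $C_2^2r_0^\alpha<\kappa\alpha$. Hence $m\le0$.

For $|x-y|>r_0$ we use the bound $|\mathcal H|\le|\lambda|\max_{\mathcal Z}|z|$. We conclude that $\mathcal H(q,\cdot,\lambda)$ is $L_*|\lambda|$-Lipschitz for all $q<q^*$.

**Step 4: conclusion.** Suppose that $q^*<\infty$. Apply Lemma 5.2 to $\overline F$ and $\underline F$, starting from a time in $[0,q^*)$ within $\tau(L_*)/2$ of $q^*$. It gives $\overline F\le\underline F$ beyond $q^*$, a contradiction. So $q^*=\infty$, and $\mathcal H$ is a global solution.

Since $F_i^-\le F_i^+$ and $\overline F=\underline F$, both schemes converge locally uniformly to $\mathcal H$. By (3.9), $\mathcal H(q,x,\cdot)$ is then a limit of convex functions, and so it is convex.

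If $F$ is another solution with the same initial value, apply Lemma 5.2 to the pairs $(F,\mathcal H)$ and $(\mathcal H,F)$ on successive intervals of length $\tau(L_*)$. This shows that $F=\mathcal H$.

Finally, fix $(q,x)$ and $\eta>0$. By (5.2), Step 3 and comparison with the smooth function on the right-hand side,
$$|g(q',x')-g(q,x)|\le L_*\Big(\eta+\frac{|x'-x|^2+2n(q'-q)/\kappa}\eta\Big)\quad\text{for }q'\ge q.$$
Taking $x'=x$ and $\eta=\sqrt{q'-q}$ completes the proof of (4.1). ∎

## Appendix A. The controlled two-dimensional stochastic heat equation

The flow (1.4) is not specific to Volterra equations. Let $G_t(y):=(2\pi t)^{-1}e^{-|y|^2/(2t)}$ on $\mathbb R^2$. Let $W$ be a $d$-dimensional space-time white noise, and put $\beta_\varepsilon^2:=4\pi\theta/|\log\varepsilon|$. For a predictable $U$-valued field $u$, consider the controlled version of the equation of [DGr23]:
$$X_t(y)=x+\beta_\varepsilon\int_0^t\!\!\int_{\mathbb R^2}G_{t-r+\varepsilon}(y-y')\,\sigma\big(u_r(y'),X_r(y')\big)\,W(dr,dy').$$
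It has a unique solution by Picard iteration.

**Theorem A.1.** *Under Assumption 1, for every $\theta>0$,*
$$\lim_{\varepsilon\downarrow0}\ \inf_u\ \mathbb E\int_0^1\!\!\int_{[0,1]^2}f\big(u_t(y),X_t(y)\big)\,dy\,dt=-\mathcal H(\theta,x,0,0,-1).$$

*Proof.* Let $\ell(q)$ be the largest integer power of $4$ not exceeding $\varepsilon^{1-q/\theta}$. A $q$-cell is now a box $I=[s,s+\ell)\times S$ of the parabolic grid in $[0,1)^3$. Here $S$ is a square of side $\sqrt\ell$ with center $y_I$. The state of the cell is
$$\Xi_I:=x+\beta_\varepsilon\int_0^s\!\!\int_{\mathbb R^2}G_{s+\ell-r+\varepsilon}(y_I-y')\,\sigma\,W(dr,dy').$$
For a $q'$-cell $I_j\subset I$ with initial time $s_j$, let $\zeta_j$ be the contribution of the times $r\in[s,s_j]$ to $\Xi_{I_j}$. We verify the parts of Lemma 3.1 used in Proposition 3.2.

For $0<t\le t'$, the semigroup property gives
$$\int_0^\infty\big\|G_{t+r}(y-\cdot)-G_{t'+r}(y'-\cdot)\big\|_{L^2}^2\,dr\le\frac1{4\pi}\Big(\log\frac{t'}t+\frac{|y-y'|^2}{t'}\Big).$$
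Hence $\mathbb E|\Xi_{I_j}-\Xi_I-\zeta_j|^2\le C\beta_\varepsilon^2\big(1+\log\frac\ell{s_j+\ell'-s}\big)$, and the average over $j$ is $O(\beta_\varepsilon^2)$. Since $\ell(0)\le\varepsilon$, the same estimate gives $\mathbb E|X_t(y)-\Xi_I|^2=O(\beta_\varepsilon^2)$ on $0$-cells. The fourth moment bound for $\zeta_j$ follows as before from $\|G_t\|_{L^2}^2=1/(4\pi t)$.

The averaged conditional covariance of the $\zeta_j$ is $\frac2{|I|}\iint\varpi\,\mathbb E_s[a]\,dy\,dr$, where
$$\varpi(r,y):=\beta_\varepsilon^2\,\ell'^2\sum_jG_{s_j+\ell'-r+\varepsilon}(y_{I_j}-y)^2\,\mathbf 1_{\{s\le r<s_j\}}.$$
This weight has three properties.

- For $t\ge\ell'$, spatial Riemann sums of $G_t^2$ with mesh $\sqrt{\ell'}$ are at most $(1+C\sqrt{\ell'/t})/(4\pi t)$. Summing over time gives $\varpi\le q-q'+O(\beta_\varepsilon^2)$.
- The quantity $|I|^{-1}\iint\varpi$ is the average of $\frac{\beta_\varepsilon^2}{4\pi}\log\frac{s_j+\ell'-s+\varepsilon}{\ell'+\varepsilon}$. Since $\varepsilon\le4\ell'$, it equals $q-q'+O(\beta_\varepsilon^2)$.
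- Let $d_j:=\operatorname{dist}(y_{I_j},\partial S)$. By Chebyshev's inequality, $\int_{S^c}G_t(y_{I_j}-y)^2dy\le\min(t^{-1},d_j^{-2})$. So $|I|^{-1}\iint_{I^c}\varpi$ is at most the average of $C\beta_\varepsilon^2(1+\log(\ell/d_j^2))$, which is $O(\beta_\varepsilon^2)$.

Together these give $|I|^{-1}\iint|\varpi-(q-q')\mathbf 1_I|=o(1)$, which implies the covariance estimate of Lemma 3.1(ii).

The proof of Proposition 3.2 now applies with space-time averages in place of time averages, the feedback being extended by a constant outside the unit square. The only $\theta$-cell is $[0,1)^3$, and its state is $x$. With $N\delta=\theta$ and $\lambda_0=(0,0,-1)$, every limit point of the values therefore lies between $-F_N^+(x,\lambda_0)$ and $-F_N^-(x,\lambda_0)$. Let $N,R\to\infty$ and apply Theorem 4.2. ∎
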